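\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\tn}{\mathbb{T}^d}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\boldsymbol{\chi}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\bf A short proof of existence, uniqueness, and stabilization
of regular solutions in multidimensional thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bies, Cie\'slak, Fuest, Lankeit, Muha and Trifunovi\'c proved that a
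simplified system of nonlinear thermoelasticity on two- and three-dimensional
tori has unique regular solutions, locally in time for all data and globally
for small data. They also showed that the temperature and the curl-free part
of the displacement stabilize. We give a short proof of these theorems at full
strength. We keep their Fisher information functional, but use no Galerkin
scheme, compactness argument, Moser iteration or $\omega$-limit set.
Existence and uniqueness come from one contraction, the temperature bounds
from Duhamel's formula, and the stabilization from a change of unknown that
reveals a damped wave equation. The last step also yields an exponential
rate. The Lam\'e operator is covered by the same proof.
\end{abstract}

\section{Introduction}

Let $\tn$, $d\in\{2,3\}$, be a flat torus, with its measure normalized to
one, and let $\mu>0$. This note concerns the system
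\begin{equation}\label{sys}
\begin{cases}
\bu_{tt}-\Delta\bu=-\mu\nabla\theta & \text{in }(0,T)\times\tn,\\
\theta_t-\Delta\theta=-\mu\theta\dv\bu_t & \text{in }(0,T)\times\tn,\\
\bu(0)=\bu_0,\quad \bu_t(0)=\bv_0,\quad \theta(0)=\theta_0
\end{cases}
\end{equation}
for the displacement $\bu$ and the temperature $\theta$ of an elastic body.
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\tn)$, and
$\|\cdot\|=\|\cdot\|_2$. Integrals without limits are taken over $\tn$,
$\overline f=\int f$, and a prime is a time derivative. Throughout,
\[
m:=\dv\bu,\qquad w:=\dv\bu_t,\qquad \bc:=\nabla\Delta^{-1}m .
\]
Thus $m$ and $w$ have mean zero, and $\bc$ is the curl-free part in the
Helmholtz decomposition of $\bu$. Its energy, and the constant that will be
the final temperature, are
\[
e(t):=\tfrac12\|\bc_t\|^2+\tfrac12\|\nabla\bc\|^2,
\qquad \theta_\infty:=e(0)+\int\theta_0 .
\]
Formally, the total energy $e+\int\theta$ is conserved and the entropy
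$\int\log\theta$ increases. The authors of \cite{main} found that, in
addition, the functional
\[
\F(t):=\frac12E(t)+\frac12\int\frac{|\nabla\theta|^2}{\theta},
\qquad E(t):=\|\nabla\bu_t\|^2+\|\Delta\bu\|^2,
\]
cannot increase once it is small. From this they deduced the well-posedness
of \eqref{sys} and its large-time behavior. We shorten the whole argument by
means of three observations.

First, \eqref{sys} is a contraction for the single unknown $\theta$ in the
ordinary $L^2$ class of the heat equation. One integration by parts shows
that this class is regular enough to differentiate $\F$ after the shift
$\theta\mapsto\theta+\eps$. The same integration by parts bounds the
dissipation of $\F$ from below. So the system never has to be approximated.

Second, for $d\le3$ the $L^2\to L^\infty$ norm of the heat semigroup is
integrable near $t=0$. A bound on $\|w\|$ therefore gives pointwise bounds
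on $\log\theta$ and $\theta$ directly.

Third, $\Delta\theta$ drops out of the equation for $w+\mu\theta$:
\begin{equation}\label{damped}
(w+\mu\theta)_t-\Delta m=-\mu^2\theta w .
\end{equation}
As $w=m_t$, this is a wave equation with damping coefficient $\mu^2\theta>0$.
It is perturbed by the oscillation of $\theta$, which the entropy production
controls.

\section{Main results}

We consider initial data with
\begin{equation}\label{data}
\bu_0\in H^2,\quad \bv_0\in H^1,\quad 0\le\theta_0\in H^1,\quad
\log\theta_0\in L^1,\quad \nabla\sqrt{\theta_0}\in L^2 .
\end{equation}

\begin{defi}\label{def}
Let $T\in(0,\infty]$. A pair $(\bu,\theta)$ is a \emph{strong solution} on
$(0,T)$ if
\begin{align*}
\bu&\in L^\infty_\loc([0,T);H^2)\cap W^{1,\infty}_\loc([0,T);H^1)
      \cap W^{2,\infty}_\loc([0,T);L^2),\\
\theta&\in L^2_\loc([0,T);H^2)\cap H^1_\loc([0,T);L^2),
\end{align*}
the equations in \eqref{sys} hold almost everywhere, and the initial values
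are attained. It is a \emph{regular solution} if moreover
\begin{equation}\label{reg}
\begin{gathered}
\Delta\bu,\ \nabla\bu_t\in L^\infty(0,T;L^2),\qquad
\sqrt\theta\in L^\infty(0,T;H^1),\\
\log\theta\in L^\infty(0,T;L^1),\qquad \nabla\log\theta\in L^2(0,T;L^2).
\end{gathered}
\end{equation}
\end{defi}

Regular solutions are the solutions of \cite[Definition~2.1]{main}. The next
three theorems contain Theorems~2.2, 2.3 and~2.4 of \cite{main},
respectively. The data are assumed to satisfy \eqref{data} in all of them.

\begin{tw}[Existence and uniqueness]\label{T1}
There are $D,c_0>0$, depending only on $\mu$ and $\tn$, with the following
properties.
\begin{enumerate}
\item \textbf{Global solution.} If
\begin{equation}\label{small}
2\F(0)=\|\nabla\bv_0\|^2+\|\Delta\bu_0\|^2
+\Big\|\frac{\nabla\theta_0}{\sqrt{\theta_0}}\Big\|^2\le D,
\end{equation}
then \eqref{sys} has a regular solution on $(0,\infty)$.
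\item \textbf{Local solution.} Without \eqref{small}, there is a regular
solution on $(0,T_0)$, where $T_0:=c_0(1+\F(0))^{-2}$.
\end{enumerate}
In both cases the solution is unique, even among strong solutions.
\end{tw}

\begin{tw}[Bounds on the temperature]\label{T2}
Let $(\bu,\theta)$ be a regular solution on $(0,\infty)$. If $\theta_0$ is
bounded from above, then so is $\theta$ on $(0,\infty)\times\tn$. If
$\theta_0$ is bounded from below by a positive constant, then so is $\theta$.
The new bounds depend only on the corresponding bounds for $\theta_0$ and on
$\mu$, $\tn$, $\theta_\infty$ and $\sup_t\|w(t)\|$.
\end{tw}

\begin{tw}[Long-time dynamics]\label{T3}
For every regular solution on $(0,\infty)$ there are $K,\gamma>0$ such that
\[
\|\bc(t)\|_{H^2}+\|\bc_t(t)\|_{H^1}+\|\theta(t)-\theta_\infty\|
\le Ke^{-\gamma t}\qquad\text{for all }t\ge0 .
\]
\end{tw}

\begin{rem}
The local existence time in \cite{main} also depends on $\F(0)$; see
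Lemma~3.8 there. Theorem~2.4 of \cite{main} assumes \eqref{small} and
$\theta_0^{-1}\in L^\infty$, and gives convergence in
$H^1\times L^2\times L^2$ without a rate. As observed there, the
divergence-free part $\bu-\bc$ solves the free wave equation and does not
decay in general.
\end{rem}

\subsection{Discussion of the literature}

The Fisher information $\int|\nabla\theta|^2/\theta$ was brought into
thermoelasticity by \textsc{Bies} and \textsc{Cie\'slak}, who treated the
one-dimensional problem in \cite{BC,BC2}. An exponential rate in that case is
due to \textsc{Cie\'slak}, \textsc{Jendrej} and \textsc{Stinner} \cite{CJS}.
The functional $\F$ and the cancellation behind Lemma~\ref{LF} below belong
to \cite{BC,main}.

The proof in \cite{main} follows the half-Galerkin scheme of \cite{CMT}. It
uses Schaefer's theorem, $L^p$ maximal regularity, Schauder estimates and the
Aubin--Lions lemma. These are followed by a separate uniqueness proof, a
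Moser iteration, a continuous dependence estimate and a study of the
$\omega$-limit set. Half-Galerkin approximation and Moser iteration also
underlie the later work of \textsc{Bies} on convex domains \cite{Bies}, of
\textsc{Ma} and \textsc{Guo} on a system with an extra term
$-\Delta\bu_{tt}$ \cite{MG}, and of \textsc{Bies} and \textsc{Fuest} on
nonlinear conductivities in one dimension \cite{BF}.

The devices that replace these tools have precedents of their own.
Contraction arguments in thermoelasticity go back at least to
\textsc{Slemrod} \cite{Sl}. Lemma~\ref{Lparts} takes the place of the Hessian
inequality that \cite{main} imports from \cite{CFHS}. Inequalities of this
type also appear in \cite{GST,JM}, and the one-dimensional identity in its
proof is classical. The upper bound on $\theta$ is a variant of
Khas'minskii's lemma \cite{Kh}. The unknown in \eqref{damped} is analogous to
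the effective velocity of compressible flow \cite{Ha}. For the linear system,
the comparison with a damped wave equation is due to \cite{HLP}, and energy
decay was proved with multipliers in \cite{MR}. None of the results cited in
this subsection is used in our proofs.

\subsection{Plan of the paper}

Section~\ref{S3} derives the a priori estimates for strong solutions.
Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{S4},
\ref{S5} and~\ref{S6}. Section~\ref{S7} treats the Lam\'e operator.

\section{A priori estimates}\label{S3}

Unless stated otherwise, $c,C>0$ depend only on $\mu$ and $\tn$. We use the
Poincar\'e inequality and the Gagliardo--Nirenberg and Agmon inequalities
\begin{equation}\label{GN}
\|f\|_4^2\le C\|f\|^{1/2}\|f\|_{H^1}^{3/2},\qquad
\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}.
\end{equation}
We also need three textbook facts about linear equations. For $0<\tau\le1$
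put
\[
X_\tau:=C([0,\tau];H^1)\cap L^2(0,\tau;H^2),\qquad
\|f\|_{X_\tau}:=\sup_{[0,\tau]}\|f\|_{H^1}+\|f\|_{L^2(0,\tau;H^2)} .
\]

\emph{Heat equation.} Every $f\in L^2(0,\tau;H^2)\cap H^1(0,\tau;L^2)$ lies
in $X_\tau$ and satisfies $(\|\nabla f\|^2)'=-2\int f_t\Delta f$. For
$f_0\in H^1$ and $h\in L^2(0,\tau;L^2)$, the problem $f_t-\Delta f=h$,
$f(0)=f_0$ has exactly one solution in this class. It is given by Duhamel's
formula, and, with $C_0$ independent of $\tau$,
\begin{equation}\label{heat}
\|f\|_{X_\tau}\le C_0\big(\|f_0\|_{H^1}+\|h\|_{L^2(0,\tau;L^2)}\big).
\end{equation}

\emph{Heat semigroup.} The operator $e^{t\Delta}$ preserves order and means,
maps $L^1$ boundedly into $L^\infty$ for $t>0$, and satisfies
\begin{equation}\label{kernel}
\|e^{t\Delta}f-\overline f\|_\infty\le g(t)\|f\|,\qquad
g(t):=Ct^{-d/4}e^{-ct}.
\end{equation}
Since $d\le 3$, we have $g\in L^1(0,\infty)$.

\emph{Wave equation.} For given $\theta\in X_\tau$ and
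$(\bu_0,\bv_0)\in H^2\times H^1$, the first equation in \eqref{sys} has
exactly one solution $\bu$ in the class of Definition~\ref{def}. The triple
$(\bu,\bu_t,\bu_{tt})$ is continuous in $H^2\times H^1\times L^2$, and
\begin{equation}\label{wave}
E'=-2\mu\int w\Delta\theta,\qquad \|w\|^2\le E .
\end{equation}

The next lemma is the integration by parts announced in the introduction.
The subscripts $i,j$ denote spatial derivatives.

\begin{lem}\label{Lparts}
If $f\in H^2$ and $\inf f>0$, then
\[
\Big\|\frac{f_i^2}{f}\Big\|\le3\|f_{ii}\|\qquad\text{and}\qquad
\int\Delta f\Big(\Delta f+\frac{|\nabla f|^2}{f}\Big)
\ge\frac1d\|\Delta f\|^2 .
\]
\end{lem}

\begin{proof}
Since $H^2\subset W^{1,4}\cap L^\infty$, we may assume by density that $f$ is
smooth. Then
\[
\int f_{ii}\frac{f_j^2}{f}
=\int\Big(\frac{f_i^2f_j^2}{f^2}-2f_{ij}\frac{f_if_j}{f}\Big).
\]
For $i=j$ this reads $3\int f_{ii}f_i^2/f=\|f_i^2/f\|^2$. The first claim
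follows by the Cauchy--Schwarz inequality, and we also see that
$\int f_{ii}(f_{ii}+f_i^2/f)\ge\|f_{ii}\|^2$. For $i\ne j$, adding
$\int f_{ii}f_{jj}=\int f_{ij}^2$ gives
\[
\int f_{ii}\Big(f_{jj}+\frac{f_j^2}{f}\Big)
=\Big\|f_{ij}-\frac{f_if_j}{f}\Big\|^2\ge0 .
\]
Now sum over $i,j$ and use $\sum_i\|f_{ii}\|^2\ge\|\Delta f\|^2/d$.
\end{proof}

In the rest of this section, $(\bu,\theta)$ is a strong solution on $(0,T)$
with data \eqref{data}. We first note that $\theta\ge0$. Indeed, testing the
heat equation with $\theta_-:=\max\{-\theta,0\}$ and using \eqref{GN} and
Young's inequality gives
\[
\tfrac12(\|\theta_-\|^2)'
\le-\|\nabla\theta_-\|^2+\mu\|w\|\,\|\theta_-\|_4^2
\le C(1+\|w\|^4)\|\theta_-\|^2,
\]
and Gronwall's lemma applies.

Next, let $\eps>0$. The second spatial derivatives of $\sqrt{\theta+\eps}$
and $\log(\theta+\eps)$ are bounded pointwise by
$C_\eps\big(|\nabla^2\theta|+|\nabla\theta|^2/(\theta+\eps)\big)$. The first
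inequality of Lemma~\ref{Lparts}, with $f=\theta+\eps$, therefore shows that
\begin{equation}\label{class}
\sqrt{\theta+\eps},\ \log(\theta+\eps)\in
L^2_\loc([0,T);H^2)\cap H^1_\loc([0,T);L^2).
\end{equation}
This justifies the computations below.

\subsection{Energy and entropy}

\begin{lem}\label{Lent}
For every $t\in(0,T)$,
\begin{gather}
e(t)+\int\theta(t)=\theta_\infty,\label{energy}\\
\log\theta(t)\ge e^{t\Delta}\log\theta_0-C\sup_{[0,t]}\|w\|,\label{lower}\\
\int\log\theta(t)=\int\log\theta_0+\int_0^t\|\nabla\log\theta\|^2\,ds .
\label{entropy}
\end{gather}
\end{lem}

\begin{proof}
The curl-free part of the wave equation is
$\bc_{tt}-\Delta\bc=-\mu\nabla\theta$. Testing it with $\bc_t$ gives
$e'=\mu\int\theta w=-(\int\theta)'$, which is \eqref{energy}.

Dividing the heat equation by $\theta+\eps$ and applying Duhamel's formula,
we get
\[
\log(\theta(t)+\eps)=e^{t\Delta}\log(\theta_0+\eps)
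+\int_0^te^{(t-s)\Delta}\Big(\frac{|\nabla\theta|^2}{(\theta+\eps)^2}
-\mu w\frac{\theta}{\theta+\eps}\Big)ds .
\]
The first term on the right is at least
$e^{t\Delta}\log\theta_0\in L^\infty$. The gradient term is nonnegative. The
last term is bounded uniformly in $\eps$, by \eqref{kernel}. Hence
$\inf\theta(t)>0$ for every $t>0$. Letting $\eps\downarrow0$ by monotone and
dominated convergence, we obtain
\[
\log\theta(t)=e^{t\Delta}\log\theta_0
+\int_0^te^{(t-s)\Delta}\big(|\nabla\log\theta|^2-\mu w\big)\,ds .
\]
Since $\overline w=0$, dropping the gradient term and using \eqref{kernel}
gives \eqref{lower}, while integrating over $\tn$ gives \eqref{entropy}.
\end{proof}

\subsection{The functional \texorpdfstring{$\F$}{F}}

\begin{lem}\label{LF}
There are $D,c_0>0$, depending only on $\mu$ and $\tn$, such that:
\begin{enumerate}
\item if $2\F(0)\le D$, then $\F(t)\le\F(0)$ for all $t<T$;
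\item in any case, $1+\F(t)\le2(1+\F(0))$ for all
$t<\min\{T,c_0(1+\F(0))^{-2}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eps\in(0,1]$ put $\rho:=\sqrt{\theta+\eps}$ and
$\F_\eps:=\frac12E+2\|\nabla\rho\|^2$. Then $\F_\eps(t)\uparrow\F(t)$ as
$\eps\downarrow0$, and
\[
\Delta\theta=2\rho\Delta\rho+2|\nabla\rho|^2,\qquad
\rho_t=\Delta\rho+\frac{|\nabla\rho|^2}{\rho}
-\frac\mu2\Big(\rho-\frac\eps\rho\Big)w .
\]
By \eqref{wave} and \eqref{class}, $\F_\eps$ is locally absolutely continuous
and $\F_\eps'=-\mu\int w\Delta\theta-4\int\rho_t\Delta\rho$. The two terms
containing $w\rho\Delta\rho$ cancel, which leaves
\[
\F_\eps'=-4\int\Delta\rho\Big(\Delta\rho+\frac{|\nabla\rho|^2}{\rho}\Big)
-2\mu\int w|\nabla\rho|^2-2\mu\int\frac\eps\rho\,w\Delta\rho .
\]
We use Lemma~\ref{Lparts}, \eqref{GN}, the bounds
$\|\nabla\rho\|_{H^1}\le C\|\Delta\rho\|$ and $\eps/\rho\le\sqrt\eps$, and
then Young's inequality:
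\begin{align*}
\F_\eps'&\le-\tfrac43\|\Delta\rho\|^2
+C\|w\|\,\|\nabla\rho\|^{1/2}\|\Delta\rho\|^{3/2}
+2\mu\sqrt\eps\,\|w\|\,\|\Delta\rho\|\\
&\le-\tfrac13\|\Delta\rho\|^2+C\|w\|^4\|\nabla\rho\|^2+2\mu^2\eps\|w\|^2 .
\end{align*}
Since $\|w\|^2\le2\F_\eps$ and $\|\Delta\rho\|\ge c\|\nabla\rho\|$, there is
$D>0$, depending only on $\mu$ and $\tn$, with
\begin{equation}\label{ODI}
\F_\eps'\le C(\F_\eps^2-D^2)\|\nabla\rho\|^2+4\mu^2\eps\F_\eps .
\end{equation}

Suppose $2\F(0)\le D$. Fix $t<T$ and take $\eps$ so small that
$e^{4\mu^2\eps t}<2$. As long as $\F_\eps\le D$ and $s\le t$, inequality
\eqref{ODI} gives $\F_\eps(s)\le\F(0)e^{4\mu^2\eps s}<D$. By continuity this
bound holds on all of $[0,t]$. Letting $\eps\downarrow0$ proves the first
claim.

In general, \eqref{ODI} gives $y'\le Cy^3$ for $y:=1+\F_\eps$. Hence
$y(t)^{-2}\ge(1+\F(0))^{-2}-2Ct$, and the second claim follows.
\end{proof}

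\section{Existence and uniqueness -- proof of Theorem~\ref{T1}}\label{S4}

\begin{lem}\label{Lloc}
For data in $H^2\times H^1\times H^1$ there is a strong solution on a maximal
interval $(0,T^*)$. Every strong solution with these data is a restriction of
it. If $T^*<\infty$, then $E$ is unbounded on $(0,T^*)$.
\end{lem}

\begin{proof}
For $\theta\in X_\tau$, let $\bu[\theta]$ solve the wave equation with data
$(\bu_0,\bv_0)$ and put $w[\theta]:=\dv\bu[\theta]_t$. Let $\Phi(\theta)$
solve the heat equation with source $-\mu\theta w[\theta]$ and initial value
$\theta_0$. The fixed points of $\Phi$ correspond exactly to the solutions of
\eqref{sys} that have the regularity of a strong solution on $[0,\tau]$.

By \eqref{wave}, applied to $\bu[\theta]$ and to
$\bu[\theta_1]-\bu[\theta_2]$,
\[
\sup_{[0,\tau]}\|w[\theta]\|\le E(0)^{1/2}+C\|\theta\|_{X_\tau},\qquad
\sup_{[0,\tau]}\|w[\theta_1]-w[\theta_2]\|
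\le C\|\theta_1-\theta_2\|_{X_\tau}.
\]
By \eqref{GN},
$\int_0^\tau\|\theta\|_\infty^2\,dt\le C\tau^{1/2}\|\theta\|_{X_\tau}^2$, so
\begin{equation}\label{prod}
\|\theta w\|_{L^2(0,\tau;L^2)}
\le C\tau^{1/4}\|\theta\|_{X_\tau}\sup_{[0,\tau]}\|w\| .
\end{equation}
Together with \eqref{heat}, these bounds yield
\begin{equation}\label{Lip}
\|\Phi(\theta_1)-\Phi(\theta_2)\|_{X_\tau}
\le C\tau^{1/4}\big(E(0)^{1/2}+\|\theta_1\|_{X_\tau}+\|\theta_2\|_{X_\tau}\big)
\|\theta_1-\theta_2\|_{X_\tau}.
\end{equation}
Also $\|\Phi(0)\|_{X_\tau}\le C_0\|\theta_0\|_{H^1}$. Thus $\Phi$ is a
contraction of the closed ball of radius $2C_0\|\theta_0\|_{H^1}$ in $X_\tau$
into itself, for some $\tau$ depending only on upper bounds for $E(0)$ and
$\|\theta_0\|_{H^1}$.

By \eqref{Lip}, two strong solutions that agree up to some time also agree a
little longer, and hence as long as both exist. So the local solutions glue
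to a unique maximal one.

Suppose that $T^*<\infty$ and that $E$ is bounded. By \eqref{heat} and
\eqref{prod}, there is $\tau_0>0$, depending only on $\sup E$, such that
$\|\theta\|_{H^1}$ grows at most by the factor $2C_0$ on any subinterval of
$[0,T^*)$ of length at most $\tau_0$. So $\|\theta\|_{H^1}$ is bounded too.
Restarting close to $T^*$ then extends the solution, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take the solution of Lemma~\ref{Lloc} and the constants of Lemma~\ref{LF}.
Put $T:=\infty$ if \eqref{small} holds, and $T:=T_0$ otherwise. By
Lemma~\ref{LF}, $\F$ is bounded on $(0,\min\{T,T^*\})$, so $T^*\ge T$. The
bound on $\F$ and $\|\sqrt\theta\|^2\le\theta_\infty$ give the first line of
\eqref{reg}. For the second line, \eqref{energy}, \eqref{entropy} and
$|\log s|\le2s-\log s$ give
\[
\|\log\theta(t)\|_1+\int_0^t\|\nabla\log\theta\|^2\,ds
\le2\theta_\infty-\int\log\theta_0 .
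\]
Uniqueness is part of Lemma~\ref{Lloc}.
\end{proof}

\section{Bounds on the temperature -- proof of Theorem~\ref{T2}}\label{S5}

Let $W:=\sup_t\|w(t)\|$, which is finite by \eqref{reg}. The lower bound is
contained in \eqref{lower}:
\[
\theta\ge e^{-CW}\operatorname{ess\,inf}\theta_0 .
\]

For the upper bound, choose $\tau>0$ so small that
$k:=\mu W(1+g)\mathbf 1_{(0,\tau)}$ has integral at most $\frac12$. Let
$N(t):=\|\theta(t)\|_\infty$, extended by zero to $t<0$. This function is
locally integrable because $H^2\subset L^\infty$. Duhamel's formula started
at time $\max\{0,t-\tau\}$, together with \eqref{kernel} and \eqref{energy},
gives
\[
N\le A+k*N,\qquad
A:=\max\big\{\|\theta_0\|_\infty,\
\|e^{\tau\Delta}\|_{L^1\to L^\infty}\,\theta_\infty\big\}.
\]
Hence $P:=\max\{N-2A,0\}$ satisfies $P\le k*P$. Integrating, we find
$\int_0^tP\,ds\le\frac12\int_0^tP\,ds$ for every $t$. So $P=0$ almost
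everywhere, that is, $\theta\le2A$. \qed

\section{Time-asymptotics -- proof of Theorem~\ref{T3}}\label{S6}

Choose $t_0>0$ with $\theta(t_0)\in H^2\subset L^\infty$. By \eqref{lower},
$\inf\theta(t_0)>0$. Theorem~\ref{T2}, applied from time $t_0$, gives
constants $a,b$ with
\[
0<a\le\theta\le b\qquad\text{for }t\ge t_0 .
\]
The norms in Theorem~\ref{T3} are bounded on $[0,t_0]$, so we consider only
$t\ge t_0$. Constants may now depend on $a$, $b$ and $\theta_\infty$ as well.

\subsection{The damped wave equation}

Put $\eta:=\theta-\overline\theta$ and $z:=w+\mu\eta$. The divergence of the
wave equation is $w_t=\Delta m-\mu\Delta\theta$. Adding $\mu$ times the heat
equation and subtracting means, we obtain \eqref{damped} in the form
\[
m_t=w=z-\mu\eta,\qquad
z_t=\Delta m-\mu^2\big(\theta w-\overline{\theta w}\big).
\]
Both $m$ and $z$ have mean zero. With $Y:=\|z\|^2+\|\nabla m\|^2$ it follows
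that
\begin{align*}
\tfrac12Y'&=-\mu^2\int\theta z^2+\mu^3\int\theta\eta z
-\mu\int\nabla m\cdot\nabla\theta,\\
\Big(\int mz\Big)'&=-\|\nabla m\|^2+\int wz-\mu^2\int\theta wm .
\end{align*}
These identities are checked on each Fourier mode and then summed. This is
legitimate since $m$ and $\theta$ are locally bounded in $H^1$, and $z$, $w$
and $\theta w$ are locally bounded in $L^2$.

By the Poincar\'e inequality, $\|\eta\|\le C\|\nabla\theta\|$,
$\|m\|\le C\|\nabla m\|$ and $\|w\|\le\|z\|+C\|\nabla\theta\|$. Therefore
\[
Y'\le-2\mu^2a\|z\|^2+C\|\nabla\theta\|\sqrt Y,\qquad
\Big(\int mz\Big)'\le-\tfrac12\|\nabla m\|^2+C\|z\|^2+C\|\nabla\theta\|^2 .
\]
For a sufficiently small fixed $\delta>0$, Young's inequality shows that
$G:=Y+\delta\int mz$ satisfies
\begin{equation}\label{G}
\tfrac12Y\le G\le2Y,\qquad G'\le-cY+C\|\nabla\theta\|^2 .
\end{equation}

\subsection{Convergence to equilibrium}

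The entropy absorbs the last term in \eqref{G}. Let
$\varphi(s):=s-1-\log s$. By \eqref{energy},
\[
S:=\log\theta_\infty-\int\log\theta
=\frac{e(t)}{\theta_\infty}+\int\varphi\Big(\frac{\theta}{\theta_\infty}\Big).
\]
On $[a/\theta_\infty,b/\theta_\infty]$, the function $\varphi(s)$ is
comparable to $(s-1)^2$. Again by \eqref{energy},
\[
\|\theta-\theta_\infty\|^2=\|\eta\|^2+e(t)^2\le\|\eta\|^2+\theta_\infty e(t).
\]
Moreover, $e(t)\le C(\|w\|^2+\|\nabla m\|^2)\le C(Y+\|\nabla\theta\|^2)$.
Together with \eqref{entropy}, these facts give
\begin{equation}\label{S}
c\|\theta-\theta_\infty\|^2\le S\le C(Y+\|\nabla\theta\|^2),\qquad
S'\le-b^{-2}\|\nabla\theta\|^2 .
\end{equation}
By \eqref{G} and \eqref{S}, for a sufficiently large fixed $\Lambda$ the
function $L:=G+\Lambda S$ satisfies
\[
L'\le-c(Y+\|\nabla\theta\|^2)\le-2\gamma L
\]
with some $\gamma>0$. Thus
$Y+\|\theta-\theta_\infty\|^2\le CL(t_0)e^{-2\gamma(t-t_0)}$. Finally,
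$\bc=\nabla\Delta^{-1}m$ gives
\[
\|\bc\|_{H^2}\le C\|\nabla m\|,\qquad
\|\bc_t\|_{H^1}\le C\|w\|\le C\big(\|z\|+\|\theta-\theta_\infty\|\big),
\]
and the theorem follows. \qed

\section{The Lam\'e operator}\label{S7}

Let $\zeta>0$ and $2\zeta+d\lambda>0$, so that $\kappa:=2\zeta+\lambda>0$.
Replace the first equation in \eqref{sys} by
\begin{equation}\label{lame}
\bu_{tt}-\kappa\nabla\dv\bu+\zeta\curl\curl\bu=-\mu\nabla\theta ,
\end{equation}
and redefine
\[
E:=\|\nabla\bu_t\|^2+\kappa\|\nabla\dv\bu\|^2+\zeta\|\curl\curl\bu\|^2,\qquad
e(t):=\tfrac12\|\bc_t\|^2+\tfrac\kappa2\|\dv\bc\|^2 ,
\]
with $\F$ and $\theta_\infty$ changed accordingly.

\begin{tw}
Theorems~\ref{T1}, \ref{T2} and~\ref{T3} hold for \eqref{lame}, with the
smallness condition $2\F(0)\le D$ and with constants that may also depend on
$\zeta$ and $\lambda$.
\end{tw}

\begin{proof}
Equation \eqref{lame} splits into $\bc_{tt}-\kappa\Delta\bc=-\mu\nabla\theta$
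and a free wave equation with speed $\sqrt\zeta$ for $\bu-\bc$. Hence the
linear theory, \eqref{wave} and \eqref{energy} remain valid, and $E$ is
comparable to $\|\nabla\bu_t\|^2+\|\Delta\bu\|^2$. Sections~\ref{S3}--\ref{S5}
use nothing else about $\bu$. In Section~\ref{S6}, replace $\Delta m$ by
$\kappa\Delta m$ and take $Y:=\|z\|^2+\kappa\|\nabla m\|^2$. Only the
constants change.
\end{proof}

This is the result of \cite[Section~7]{main}. We read the term $\|\bv_0\|$ in
the smallness condition printed there as $\|\nabla\bv_0\|$, in agreement with
the functional used there.

\end{document}
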